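\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{assumption*}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\mathsf{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sx}{\mathsf{x}}

\begin{document}
\title[Efficient Fourier estimation of the instantaneous covariance]{Efficient Fourier estimation of the instantaneous covariance under jumps of infinite variation}
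\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a non-parametric Fourier estimator of the instantaneous covariance of a multidimensional It\^o semimartingale and prove a central limit theorem at the rate $n^{1/4}$. The covariance may have infinitely many jumps. The price may have unstructured jumps of activity below $3/2$, together with finitely many stable-like components whose indices are unknown, may vary in time and may be arbitrarily close to $2$. Previous results at this rate required an index below $20/11$.

The estimator uses the correlation $\rho$ between price and variance, which it learns from the data. In dimension one its asymptotic variance is $\sqrt{1-\rho^2}$ times that of the optimally tuned kernel estimator. We prove, in every dimension, that in non-degenerate Markovian models no estimator does better, even if the model is known.
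\end{abstract}

\maketitle

\section{Introduction}

The instantaneous covariance of a vector of asset prices is the state variable of multivariate stochastic volatility models, and it has to be inferred from discretely observed prices. Cuchiero and Teichmann~\cite{CT} showed that the Fourier method of Malliavin and Mancino~\cite{MM02,MM09} can do this when prices jump. Their central limit theorem leaves three questions. Can the limiting rate $n^{1/4}$ be reached? How active may the jumps then be? And, since the F\'ejer weights lower the asymptotic variance, how low can that variance be made? This article addresses all three.

\subsection{Leverage as a Source of Information}

The answer to the last question is easily described in the Heston model
\begin{align*}
dY_s&=b_s\,ds+\sqrt{X_s}\,dZ_s,\\
dX_s&=a(\bar x-X_s)\,ds+\varsigma\sqrt{X_s}\big(\rho\,dZ_s+\sqrt{1-\rho^2}\,dB_s\big),
\end{align*}
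where the log-price $Y$ is observed at the times $i/n$. A weighted average of squared returns around $t$ makes two errors: the squared returns are noisy, and $X$ moves inside the window. With the best kernel and the best bandwidth, $n^{1/4}$ times the total error has asymptotic variance $\varsigma X_t^{3/2}/\sqrt2$.

Part of the movement of $X$ is, however, visible in the price. The quadratic variation of $X-\varsigma\rho Y$ is only $1-\rho^2$ times that of $X$. If we smooth this difference and add $\varsigma\rho Y_t$ afterwards, the variance drops to
\[
\varsigma X_t^{3/2}\sqrt{(1-\rho^2)/2}.
\]
For $\rho=-0.7$ a kernel estimator needs about twice as many observations to match this. We show that this variance, and its multivariate analogue, can be attained without knowing the model and in spite of very active jumps, and that it cannot be lowered.

\subsection{Contribution of the Article and Earlier Work on Instantaneous Covariance Estimation}

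The relevant literature concerns (i) Fourier estimators, (ii) jumps of infinite variation and (iii) optimal variances.

As to (i), the central limit theorem of~\cite{CT} uses $N\asymp n^{1/\gamma}$ Fourier coefficients and has the rate $n^{(\gamma-1)/(2\gamma)}$. When the covariance has a Brownian component it requires $\gamma<2$. It also assumes that the covariance has finitely many jumps, and its condition on the price jumps is verified for activities below $1+1/(2\gamma-1)$. Mancino, Mariotti and Toscano~\cite{MMT} reach the rate $n^{1/4}$ for one continuous price with continuous variance. We estimate the Fourier coefficients in a different way. Theorem~\ref{th:fejer} then covers all $\gamma\in(1,2]$, infinitely many covariance jumps, unstructured price jumps of activity below $1+1/\gamma$, and stable-like price jumps of any index below $2$.

As to (ii), the classical theory gives the rate $n^{1/4}$ for activities below $4/3$; see Jacod and Protter~\cite[Section 13.3]{JP} and Figueroa-L\'opez and Wu~\cite{FW}. For the integrated variance, Jacod and Todorov~\cite{JT14,JT16} removed the bias of one or several stable-like components by comparing local empirical characteristic functions at several small frequencies. We take this idea from them. Liu, Liu and Liu~\cite{LLL} localized it for symmetric stable jumps, at rates slower than $n^{1/4}$, and Liu, Liu, Yang and Zhou~\cite{LLYZ} obtain $n^{1/4}$ with a bias that is negligible for indices below $3/2$. The strongest result we know is due to Boniece, Figueroa-L\'opez and Zhou~\cite{BFZ}. They reach $n^{1/4}$ in dimension one for a single tempered stable driver of index below $20/11$, independent of the volatility, plus jumps of finite variation. We remove these restrictions, by a correction which does not estimate the indices. For the different problem of estimating integrated leverage and volatility of volatility under such jumps, see~\cite{LLYZ} and Liu~\cite{Liu}.

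As to (iii), the two-sided exponential kernel is optimal among kernels; see Foster and Nelson~\cite{FN}, Figueroa-L\'opez and Li~\cite{FL} and~\cite{FW}. Its variance is the smallest one available in~\cite{BFZ}. The use of signed returns in volatility filters, and the Riccati equation for the optimal weights, go back to Nelson and Foster~\cite{NF} and Nelson~\cite{N96a,N96b}, who optimize over ARCH filters and smoothers for a given model. The form of our estimator, a Wiener smoother, is therefore not new. What we add is that its variance can be attained non-parametrically and with jumps (Theorem~\ref{th:efficient}), and that it is minimal among all estimators (Theorem~\ref{th:lower}).

Section~\ref{sec:setting} contains the assumptions and an outline of the procedure, and Section~\ref{sec:main} the results. The proofs for the Fourier coefficients, the central limit theorems and the lower bound occupy Sections~\ref{sec:FC}, \ref{sec:CLT} and~\ref{sec:LB}.

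\section{Setting and Outline of the Method}\label{sec:setting}

\subsection{Model and Assumptions}

We fix $0<t<T$ and a filtered probability space $(\Omega,\cF,(\cF_s)_{s\le T},\PP)$ satisfying the usual conditions. The space $S_d$ of symmetric $d\times d$ matrices carries the scalar product $\langle A,A'\rangle=\operatorname{tr}(AA')$, and $S_d^{++}$ is the cone of positive definite matrices. Put $\HH=\R^d\times S_d$. Covariances of random elements of $S_d$ or $\HH$ are regarded as operators on these spaces, and $*$ denotes the adjoint. We write $U=(Y,X)$ for the pair of log-price and instantaneous covariance.

\begin{assumption*}[$H$]
The process $U$ is an It\^o semimartingale in $\HH$,
\[
dU_s=b_s\,ds+\sigma_s\,dW_s+\int_{\|\xi\|\le1}\xi\,\big(\mu(d\xi,ds)-\nu_s(d\xi)ds\big)+\int_{\|\xi\|>1}\xi\,\mu(d\xi,ds),
\]
with jump measure $\mu$ and compensator $\nu_s(d\xi)ds$. Here $W=(Z,B)$ is a standard Brownian motion in $\HH$ and
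\begin{equation}\label{eq:sigma}
\sigma_s\,dW_s=\big(\sqrt{X_s}\,dZ_s,\ \Lambda_s\sqrt{X_s}\,dZ_s+\sqrt{R_s}\,dB_s\big),
\end{equation}
with linear maps $\Lambda_s:\R^d\to S_d$ and positive semidefinite operators $R_s$ on $S_d$. Moreover,
\begin{itemize}
\item $b$, $\Lambda$, $R$ and $\int(\|\xi\|^2\wedge1)\nu_\cdot(d\xi)$ are progressive and locally bounded,
\item $X_s$ and $X_{s-}$ lie in $S_d^{++}$ for all $s$,
\item almost surely, $\Lambda$ and $R$ are continuous at $t$, and $\sup_{s\le T}\int_{\|\xi\|\le\epsilon}\|\xi\|^2\nu_s(d\xi)\to0$ as $\epsilon\to0$.
\end{itemize}
\end{assumption*}

Formula~\eqref{eq:sigma} is just the regression of the continuous martingale part of $X$ on that of $Y$. The instantaneous covariances of $U$ and $X$ are
\[
\Sigma_s=\sigma_s\sigma_s^*=\begin{pmatrix}X_s&X_s\Lambda_s^*\\ \Lambda_sX_s&Q_s\end{pmatrix},\qquad Q_s=R_s+\Lambda_sX_s\Lambda_s^*.
\]
We also need the operator $V_s:A\mapsto 2X_sAX_s$ on $S_d$, which is the covariance of $zz^\top$ for $z\sim\cN(0,X_s)$.

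Let $\nu^Y_s(d\xi)ds$ be the compensator of the jump measure $\mu^Y$ of $Y$, and set
\[
\Psi_s(w)=\int\big(e^{\im\langle w,\xi\rangle}-1-\im\langle w,\xi\rangle1_{\{\|\xi\|\le1\}}\big)\nu^Y_s(d\xi),\qquad w\in\R^d.
\]
Let $\mathcal V$ consist of the canonical basis vectors $e_i$ and the sums $e_i+e_j$, $i<j$. The next assumption depends on a number $r\in[1,2)$.

\begin{assumption*}[$S_r$]
For each $v\in\mathcal V$ there are an integer $L\ge0$ and progressive processes $a^l$, $\beta^l$, $1\le l\le L$, with values in $\{a\in\mathbb C:\re a\ge0\}$ and $[0,2)$, as well as a localizing sequence $(\tau_p)$ and constants $C_p$, such that
\[
|a^l_s|\le C_p,\qquad \beta^l_s\le2-\frac1{C_p},\qquad \Big|\Psi_s(\lambda v)+\sum_{l=1}^La^l_s\lambda^{\beta^l_s}\Big|\le C_p\lambda^r
\]
for $s<\tau_p$ and $\lambda\ge1$, and such that for $s\le s'$
\[
\E\big[(|a^l_{s'}-a^l_s|+|\beta^l_{s'}-\beta^l_s|)1_{\{s'<\tau_p\}}\big]\le C_p\sqrt{s'-s}.
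\]
\end{assumption*}

\begin{remark}\label{rem:examples}
\begin{enumerate}
\item If $\int(\|\xi\|^r\wedge1)\nu^Y_s(d\xi)$ is locally bounded, then $(S_r)$ holds with $L=0$, because $|e^{\im x}-1-\im x|\le2|x|^r$. No regularity in time is required of these unstructured jumps.
\item Let the jump part of $Y$ be $\sum_l\int\gamma^l_{s-}dL^l_s$, where the $\gamma^l$ are $\R^d$-valued It\^o semimartingales with locally bounded characteristics and the $L^l$ are independent real pure-jump L\'evy processes. Suppose that the L\'evy measure of $L^l$ differs from a stable one of index $\beta^l\in(1,2)$ by a signed measure integrating $|x|\wedge1$. The exponent of $L^l$ is then $-f_l(y)+O(1+|y|)$, where $f_l(y)=(c_l+\im c_l'\sgn y)|y|^{\beta^l}$ and $c_l>0$. As $f_l$ is locally Lipschitz, $(S_1)$ holds with $a^l_s=f_l(\langle v,\gamma^l_{s-}\rangle)$. Further jumps as in (1) with $r=1$ change $\Psi_s(\lambda v)$ by $O(\lambda)$. This contains the jump specification of~\cite{BFZ}.
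\item Neither symmetry of the jumps nor their independence of $X$ is assumed, and $X$ and $Y$ may jump together.
\end{enumerate}
\end{remark}

\subsection{The Steps of the Procedure}

We observe $Y$ at the times $t_i=i/n\le T$ and write $\Delta_i^nY=Y_{t_i}-Y_{t_{i-1}}$ and $Y^n_s=Y_{\lfloor ns\rfloor/n}$. The Fourier coefficients of a function $f$ on $[0,T]$ are
\[
\cF(f)(k)=\frac1T\int_0^Tf(s)e^{-\im\frac{2\pi}Tks}ds.
\]
The estimation has three steps.
\begin{enumerate}
\item On blocks slightly shorter than the final smoothing window, we remove the effect of the jumps. This gives a noisy step function $\overline X^n$, and $\cF(\overline X^n)(k)$ is our estimator of $\cF(X)(k)$.
\item From increments of $(Y^n,\overline X^n)$ on a coarse grid we estimate $\Lambda_t$, $R_t$ and $V_t$. Only consistency is needed here.
\item We invert the Fourier series, either with F\'ejer weights, or with operator-valued weights built from step (2) after subtracting the part of $X$ explained by $Y$.
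\end{enumerate}

\section{Main Results}\label{sec:main}

\subsection{Jump Robust Estimators of the Fourier Coefficients}

Fix $\gamma\in(1,2]$ and set, for large $n$,
\[
\alpha=\frac{\gamma-1}\gamma,\quad \varepsilon_n=n^{-\alpha/2},\quad \ell=\lceil\log n\rceil,\quad m=\Big\lfloor\frac{n^\alpha}\ell\Big\rfloor,\quad M=\lceil\log\ell\rceil,\quad u_q=\frac{2^{-q}}{\sqrt\ell}.
\]
For $0\le j<\lfloor nT/m\rfloor$ let $s_j=jm/n$ and $I_j=\{jm+1,\dots,(j+1)m\}$. For $v\in\mathcal V$ and $u>0$ put
\[
\widehat\varphi_j(u,v)=\frac1m\sum_{i\in I_j}e^{\im u\sqrt n\langle v,\Delta^n_iY\rangle},\qquad
\widehat c_j(u,v)=-\frac2{u^2}\log\Big(|\widehat\varphi_j(u,v)|\vee\frac12\Big).
\]
The bias caused by the jumps is removed by minimizing a Hankel form:
\begin{equation}\label{eq:hankel}
\overline c_j(v)=\min\Big\{\sum_{q,q'=0}^Mp_qp_{q'}\,\widehat c_j(u_{q+q'},v):\ p\in\R^{M+1},\ \sum_qp_q=1,\ \sum_q|p_q|\le M\Big\}.
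\end{equation}
The reason is that $q\mapsto\widehat c_j(u_q,v)$ is approximately the moment sequence of a positive measure. This measure has one atom in $(1,4]$ for each stable-like component, and an atom at $1$ whose mass is the quantity we want. Formula~\eqref{eq:hankel} is a constrained version of the Christoffel function, the classical device for finding the mass of an atom from moments~\cite{Ak}.

For $s\in[s_j,s_{j+1})$ let $\overline X^n_s$ be the unique symmetric matrix with $v^\top\overline X^n_sv=\overline c_j(v)$ for all $v\in\mathcal V$. We compare it with
\[
\widetilde X^n_s=\sqrt{X_{s_j}}\Big(\frac nm\sum_{i\in I_j}\Delta^n_iZ\,\Delta^n_iZ^\top\Big)\sqrt{X_{s_j}},\qquad s\in[s_j,s_{j+1}),
\]
the local realized covariance of a price without jumps or drift. In both definitions the last interval is extended up to $T$.

\begin{theorem}\label{th:coeff}
Assume $(H)$ and $(S_r)$ with $r<1+1/\gamma$. There are events $\Omega'$ of probability arbitrarily close to $1$ such that
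\[
\sup_{s\le T}\E\big[\|\overline X^n_s-\widetilde X^n_s\|1_{\Omega'}\big]=o(\varepsilon_n).
\]
In particular, $\sup_{k\in\mathbb Z}\|\cF(\overline X^n)(k)-\cF(\widetilde X^n)(k)\|=o_\PP(\varepsilon_n)$.
\end{theorem}

\subsection{Central Limit Theorems for the Instantaneous Covariance}

We write $\xi_n\Rightarrow\mathcal{MN}(0,C)$ if $\xi_n$ converges stably in law to a variable which, conditionally on $\cF$, is centered Gaussian with covariance $C$.

\subsubsection{F\'ejer Weights}

As in~\cite{CT}, we first consider
\[
\widehat X^{n,N}_t=\sum_{|k|\le N}\Big(1-\frac{|k|}N\Big)\cF(\overline X^n)(k)\,e^{\im\frac{2\pi}Tkt}.
\]

\begin{theorem}\label{th:fejer}
Let $\gamma\in(1,2]$ and $n/N^\gamma\to\kappa\in(0,\infty)$. Assume $(H)$ and $(S_r)$ with $r<1+1/\gamma$. Then
\[
\sqrt{\frac{nT}N}\big(\widehat X^{n,N}_t-X_t\big)\Rightarrow\mathcal{MN}\Big(0,\ \frac23V_t+1_{\{\gamma=2\}}\frac{\kappa T^2}{\pi^2}Q_t\Big).
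\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d=1$ and $\gamma<2$ the variance is $\frac43X_t^2$. This is the value found in~\cite{CT} for squared returns, so robustness to jumps costs no variance.
\item The threshold $1+1/\gamma$ is sharp in the minimax sense. By~\cite[Theorem 3.1]{JR}, for $r\in(1,2)$ no estimator of the variance has a rate faster than $(n\log n)^{1-r/2}$ uniformly over the L\'evy processes whose drift, variance and $\int(|\xi|^r\wedge1)\nu^Y(d\xi)$ are bounded by a constant. For $r>1+1/\gamma$ this is slower than $\sqrt{n/N}$.
\item For $T=2\pi$ and $N\sim a\sqrt{nT}$ the coefficient of $Q_t$ is $2/(\pi a^2)$. This differs from the value $2\pi/(3a^2)$ printed in~\cite[Theorem 3.1]{MMT}. Our computation is~\eqref{eq:fejerconst} below.
\end{enumerate}
\end{remark}

\subsubsection{Efficient Weights}

Now let $\gamma=2$. With $\overline U^n=(Y^n,\overline X^n)$ and $\varpi=n^{-1/4}$, define
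\[
\widehat\Sigma=\frac1{\ell\varpi}\sum_{j=1}^\ell\big(\overline U^n_{t+j\varpi}-\overline U^n_{t+(j-1)\varpi}\big)^{\otimes2}
=\begin{pmatrix}\widehat\Sigma_{11}&\widehat\Sigma_{12}\\ \widehat\Sigma_{21}&\widehat\Sigma_{22}\end{pmatrix}.
\]
If $t+\ell\varpi>T$ or if this operator is singular, we replace it by the identity. Set
\[
\widehat\Lambda=\widehat\Sigma_{21}\widehat\Sigma_{11}^{-1},\qquad \widehat R=\widehat\Sigma_{22}-\widehat\Lambda\widehat\Sigma_{12},\qquad \widehat VA=2\widehat\Sigma_{11}A\widehat\Sigma_{11}.
\]
Our estimator is
\begin{equation}\label{eq:efficient}
\widehat X^n_t=\widehat\Lambda Y^n_t+\sum_{k\in\mathbb Z}\widehat R\Big(\widehat R+\frac{4\pi^2k^2}{nT^2}\widehat V\Big)^{-1}\cF\big(\overline X^n-\widehat\Lambda Y^n\big)(k)\,e^{\im\frac{2\pi}Tkt}.
\end{equation}
The series converges absolutely, and $\widehat X^n_t$ depends only on $n$, $t$, $T$ and the data. Its variance involves the geometric mean of $V_t$ and $R_t$,
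\begin{equation}\label{eq:P}
P_t=V_t^{1/2}\big(V_t^{-1/2}R_tV_t^{-1/2}\big)^{1/2}V_t^{1/2},
\end{equation}
which solves the Riccati equation $PV_t^{-1}P=R_t$.

\begin{theorem}\label{th:efficient}
Assume $(H)$ and $(S_r)$ with $r<3/2$, and let $R_t$ be almost surely positive definite. Then $(\widehat\Lambda,\widehat R,\widehat V)\to(\Lambda_t,R_t,V_t)$ in probability, and
\[
n^{1/4}\big(\widehat X^n_t-X_t\big)\Rightarrow\mathcal{MN}\big(0,\tfrac12P_t\big).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Inserting $\widehat R$ and $\widehat V$ in~\eqref{eq:P} gives a consistent estimator of $P_t$. Since the convergence is stable, this yields confidence regions.
\item Let $d=1$ and let $\rho_t$ be the instantaneous correlation of $X$ and $Y$, so that $R_t=(1-\rho_t^2)Q_t$. With the best bandwidth in each case, the asymptotic variances at rate $n^{1/4}$ are the following multiples of $\sqrt{V_tQ_t}$.
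\begin{center}
\begin{tabular}{|l|l|}
\hline
centered uniform kernel & $1/\sqrt3\approx0.577$\\
F\'ejer weights & $\sqrt{8/3}/\pi\approx0.520$\\
exponential kernel~\cite{FN,FL,BFZ} & $1/2$\\
estimator~\eqref{eq:efficient} & $\sqrt{1-\rho_t^2}/2$\\
\hline
\end{tabular}
\end{center}
\item The logarithmic tuning constants were chosen to work for all indices at once. We make no claim about their performance in finite samples.
\end{enumerate}
\end{remark}

\subsection{The Efficiency Bound}

We prove the lower bound within one fixed Markovian model, which the statistician may know. Let $\mathcal O=\R^d\times S_d^{++}$.

\begin{assumption*}[$M$]
The process $U$ solves
\[
dU_s=b(U_s)\,ds+\sigma(U_s)\,dW_s+\int g(U_{s-},z)\,\mathfrak p(dz,ds),
\]
where $\sigma$ has the form~\eqref{eq:sigma} with $\Lambda_s=\Lambda(U_s)$ and $R_s=R(U_s)$. The functions $b$, $\Lambda$, $R$ are locally Lipschitz on $\mathcal O$, $R$ is positive definite, $g$ is measurable, and $\mathfrak p$ is a time-homogeneous Poisson random measure of finite intensity. From every starting point in $\mathcal O$ there is a solution which, with its left limits, stays in $\mathcal O$.
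\end{assumption*}

Assumption $(M)$ implies $(H)$ and $(S_1)$. It covers the Heston and Bates models, and the multivariate affine model simulated in~\cite{CT}, whenever $\Sigma$ is non-degenerate and $X$ avoids the boundary. By a \emph{loss function} we mean a bounded, uniformly continuous $\cL:S_d\to[0,\infty)$ whose sublevel sets are convex and symmetric about $0$.

\begin{theorem}\label{th:lower}
Assume $(M)$. Let $T_n$ be any measurable function, with values in $S_d$, of the observations $(Y_{t_i})_i$ and of a random element independent of $U$. Then, for every loss function,
\[
\liminf_{n\to\infty}\E\big[\cL\big(n^{1/4}(T_n-X_t)\big)\big]\ge\E\Big[\int\cL\,d\cN\big(0,\tfrac12P_t\big)\Big].
\]
For $T_n=\widehat X^n_t$ the left side is a limit and equality holds.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item No regularity of $T_n$ is assumed and no supremum over models is taken. This is possible because $X_t$ is itself random.
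\item Because $T_n$ may be randomized, the bound persists when an independent pure-jump L\'evy process is added to $Y$. If that process is as in Remark~\ref{rem:examples}~(2), then $\widehat X^n_t$ still attains it. Stable jumps of any index below $2$ thus cause no loss of efficiency.
\end{enumerate}
\end{remark}

\section{Proofs for the Estimators of the Fourier Coefficients}\label{sec:FC}

In this and the next section we fix a stopping time $\tau$, with values in $[0,T]\cup\{\infty\}$, such that the bounds in $(S_r)$ hold with $\tau_p=\tau$ for all $v\in\mathcal V$, and such that $U_s$, $X_s^{-1}$, $b_s$, $\sigma_s$ and $\int(\|\xi\|^2\wedge1)\nu_s(d\xi)$ are bounded by a constant for $s<\tau$. The event $\Omega'=\{\tau>T\}$ can be given probability arbitrarily close to $1$, so it suffices to prove all convergence statements on $\Omega'$. We write $\E'[\xi]=\E[\xi1_{\Omega'}]$. Constants $C$ may depend on $\tau$, but not on $n$, the block or the frequency.

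Before $\tau$ the jumps of $U$ are bounded. Hence $U$ agrees on $[0,\tau)$ with the sum of a process with bounded derivative and a martingale whose predictable bracket has a bounded density. Therefore
\begin{equation}\label{eq:incr}
\E\big[\|U_{s'}-U_s\|^21_{\{s'<\tau\}}\big]\le C(s'-s),\qquad s\le s'.
\end{equation}
Choose $\beta\in(r,2)$ strictly above the bound on the $\beta^l$, and put $\delta=1-\beta/2\in(0,1/2)$. For $s\le s'<\tau$ and $\lambda\ge1$, Assumption $(S_r)$ and the mean value theorem give $|\Psi_s(\lambda v)|\le C\lambda^\beta$ and
\begin{equation}\label{eq:symbol}
\Big|\Psi_{s'}(\lambda v)+\sum_la^l_s\lambda^{\beta^l_s}\Big|\le C\lambda^r+C\lambda^\beta\sum_l\big(|a^l_{s'}-a^l_s|+|\beta^l_{s'}-\beta^l_s|\big).
\end{equation}

\subsection{Removal of the Bias -- Proof of Theorem~\ref{th:coeff}}

\begin{proof}
Fix $j$ and $v$, and put $\widetilde c=v^\top\widetilde X^n_{s_j}v$. Define $e(u)$ by
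\begin{equation}\label{eq:expansion}
\widehat c_j(u,v)=\widetilde c+2\sum_l\re(a^l_{s_j})\,(nu^2)^{\beta^l_{s_j}/2-1}+e(u).
\end{equation}
Proposition~\ref{prop:expansion} below shows that
\begin{equation}\label{eq:ebound}
\E'|e(u)|\le C\Big(\sqrt{\frac mn}+\frac{u^2}{\sqrt m}+\frac1m+\frac{n^{r/2-1}+n^{-\delta/2}m^{-1/2}}{u^2}\Big).
\end{equation}
For $0\le q\le2M$ we have $\ell\le u_q^{-2}\le16^M\ell\le C\ell^4$. Since $\alpha\le1/2$, the first two terms in~\eqref{eq:ebound} are at most $C\ell^{-1/2}\varepsilon_n$ for $u=u_q$. Since $r<2-\alpha$, the other terms are smaller than $\varepsilon_n$ by a power of $n$. Thus $\overline e=\max_{q\le2M}|e(u_q)|$ satisfies
\[
\E'[\overline e]\le CM\ell^{-1/2}\varepsilon_n .
\]

On $\Omega'$, formula~\eqref{eq:expansion} reads $\widehat c_j(u_q,v)=\widetilde c+\sum_lw_lz_l^q+e(u_q)$, where $w_l\ge0$ and $z_l=2^{2-\beta^l_{s_j}}\in[2^{2-\beta},4]$ do not depend on $q$. Identify a vector $p$ that is admissible in~\eqref{eq:hankel} with the polynomial $p(z)=\sum_qp_qz^q$. As $p(1)=1$,
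\[
\Big|\sum_{q,q'}p_qp_{q'}\widehat c_j(u_{q+q'},v)-\widetilde c-\sum_lw_l\,p(z_l)^2\Big|\le M^2\overline e.
\]
The sum over $l$ is non-negative for every $p$. It vanishes for $p(z)=\prod_l(z-z_l)/(1-z_l)$. This polynomial has degree $L$, and the absolute values of its coefficients sum to at most $5^L(2^{2-\beta}-1)^{-L}$. It is therefore admissible for all $n$ beyond a deterministic bound. For these $n$,
\[
\E'|\overline c_j(v)-\widetilde c|\le M^2\,\E'[\overline e]\le CM^3\ell^{-1/2}\varepsilon_n=o(\varepsilon_n),
\]
uniformly in $j$. The theorem follows because $A\mapsto\sum_{v\in\mathcal V}|v^\top Av|$ is a norm on $S_d$.
\end{proof}

\subsection{Expansion of the Empirical Characteristic Function}

\begin{proposition}\label{prop:expansion}
For large $n$, the bound~\eqref{eq:ebound} holds for all $j$, all $v\in\mathcal V$ and all $u\in[n^{-1/2},\ell^{-1/2}]$.
\end{proposition}

\begin{proof}
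We work on $\{s_j<\tau\}\in\cF_{s_j}$ and put
\[
\lambda=u\sqrt n,\quad w=\lambda v,\quad c=v^\top X_{s_j}v,\quad A=\frac1n\sum_la^l_{s_j}\lambda^{\beta^l_{s_j}},\quad g_i=\sqrt n\,\langle v,\sqrt{X_{s_j}}\Delta^n_iZ\rangle.
\]
Then $\re A\ge0$ and $|A|\le Cn^{-\delta}$, and the middle term of~\eqref{eq:expansion} is $2u^{-2}\re A$. Given $\cF_{s_j}$, the $g_i$, $i\in I_j$, are independent with law $\cN(0,c)$, and $\widetilde c=m^{-1}\sum_ig_i^2$. Let $\widehat\varphi=\widehat\varphi_j(u,v)$ and $\widetilde\varphi=m^{-1}\sum_ie^{\im ug_i}$.

\emph{Step 1: comparison of $\widehat\varphi$ with $e^{-A}\widetilde\varphi$.} For $i\in I_j$ and $s\in[t_{i-1},t_i]$ define the bounded processes
\begin{align*}
H^i_s&=\exp\big(\im\langle w,Y_s-Y_{t_{i-1}}\rangle+n(s-t_{i-1})(\tfrac12u^2c+A)\big),\\
\widetilde H^i_s&=\exp\big(\im\langle w,\sqrt{X_{s_j}}(Z_s-Z_{t_{i-1}})\rangle+n(s-t_{i-1})\tfrac12u^2c\big).
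\end{align*}
Let $b^Y$ be the drift of $Y$ for the truncation used in $\Psi$; it is bounded before $\tau$. It\^o's formula gives $d(H^i-\widetilde H^i)_s=H^i_s\varrho_s\,ds+d\mathsf M^i_s$, where
\begin{align*}
\varrho_s&=\im\langle w,b^Y_s\rangle-\tfrac12\langle w,(X_s-X_{s_j})w\rangle+\Psi_s(w)+nA,\\
d\mathsf M^i_s&=\im\,w^\top\big(H^i_s\sqrt{X_s}-\widetilde H^i_s\sqrt{X_{s_j}}\big)dZ_s\\
&\quad+H^i_{s-}\int(e^{\im\langle w,\xi\rangle}-1)\big(\mu^Y(d\xi,ds)-\nu^Y_s(d\xi)ds\big).
\end{align*}
Note that $\lambda^\beta\le n^{1-\delta}$, that $\int|e^{\im\langle w,\xi\rangle}-1|^2\nu^Y_s(d\xi)=-2\re\Psi_s(w)$, and that the square root is Lipschitz on compact subsets of $S_d^{++}$. Hence, for $s<\tau$,
\begin{align*}
|\varrho_s|&\le Cn\big(n^{-\delta}+\|X_s-X_{s_j}\|\big),\\
\tfrac d{ds}\langle\mathsf M^i,\overline{\mathsf M^i}\rangle_s&\le Cn\big(|H^i_s-\widetilde H^i_s|^2+\|X_s-X_{s_j}\|^2+n^{-\delta}\big).
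\end{align*}
We stop at $\tau$ and use~\eqref{eq:incr} together with $m/n\le n^{-\delta}$. The function $y(s)=\E[|H^i_s-\widetilde H^i_s|^21_{\{s<\tau\}}]$ then satisfies $y(s)\le Cn^{-\delta}+Cn\int_{t_{i-1}}^sy$, and Gronwall's lemma gives $y\le Cn^{-\delta}$. Consequently the increments of the stopped martingales $\mathsf M^i$ over $[t_{i-1},t_i]$, which are orthogonal for different $i$, have second moments at most $Cn^{-\delta}$.

For the drift, \eqref{eq:incr}, \eqref{eq:symbol}, $(S_r)$ and $r\ge1$ give the sharper bound
\[
\E\big[|\varrho_s|1_{\{s<\tau\}}\big]\le Cn\big(n^{r/2-1}+(u^2+n^{-\delta})\sqrt{m/n}\big).
\]
Now $\sum_{i\in I_j}(H^i_{t_i}-\widetilde H^i_{t_i})=me^{u^2c/2+A}(\widehat\varphi-e^{-A}\widetilde\varphi)$, and $\sqrt{m/n}\le m^{-1/2}$. We conclude that
\begin{equation}\label{eq:step1}
\E'|\widehat\varphi-e^{-A}\widetilde\varphi|\le C\big(n^{r/2-1}+u^2\sqrt{m/n}+n^{-\delta/2}m^{-1/2}\big).
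\end{equation}

\emph{Step 2: the logarithm.} Write $\widetilde\varphi=e^{-u^2c/2}(1+\eta)$. Then
\begin{equation}\label{eq:eta1}
\E\big[|\eta|^2\,\big|\,\cF_{s_j}\big]=(e^{u^2c}-1)/m\le Cu^2/m.
\end{equation}
Moreover, $\re\eta+\frac12u^2(\widetilde c-c)$ is the average of the variables $e^{u^2c/2}\cos(ug_i)-1+\frac12u^2(g_i^2-c)$. These are conditionally independent and centered, and Taylor's formula bounds them by $Cu^4(1+g_i^4)$. Hence
\begin{equation}\label{eq:eta2}
\E'\big|\re\eta+\tfrac12u^2(\widetilde c-c)\big|\le Cu^4m^{-1/2}.
\end{equation}
The function $f(x)=-\log(x\vee\frac12)$ is $2$-Lipschitz. For large $n$ the number $x_0=\frac12u^2c+\re A$ lies in $[0,\frac14]$, and then
\begin{equation}\label{eq:log}
\big|f(e^{-x_0}|1+\eta|)-x_0+\re\eta\big|\le C|\eta|^2.
\end{equation}
Indeed, for $|\eta|\le\frac14$ the argument of $f$ exceeds $\frac12$ and we expand $\re\log(1+\eta)$, while for $|\eta|>\frac14$ the left side is at most $3|\eta|\le12|\eta|^2$.

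Since $|e^{-A}\widetilde\varphi|=e^{-x_0}|1+\eta|$, the estimates \eqref{eq:step1}--\eqref{eq:log} bound the $\E'$-expectation of $\big|f(|\widehat\varphi|)-\frac12u^2\widetilde c-\re A\big|=\frac12u^2|e(u)|$. Multiplying by $2u^{-2}$ gives~\eqref{eq:ebound}.
\end{proof}

\section{Proofs of the Central Limit Theorems}\label{sec:CLT}

In this section $(H)$ and $(S_r)$ hold with $r<1+1/\gamma$. Both theorems follow from one result on random operator-valued kernels, Proposition~\ref{prop:kernel}. We prepare it with two lemmas on the behaviour of the model near $t$.

\begin{lemma}\label{lem:freeze}
Let $0<\eta_n\to0$. There are events $\Omega_n\subset\Omega'$ with $\PP[\Omega'\setminus\Omega_n]\to0$, and numbers $o_n\to0$, such that for $t-\eta_n\le s\le s'\le t+\eta_n$
\[
\E\big[\|U_{s'}-U_s-\sigma_{t-\eta_n}(W_{s'}-W_s)\|^21_{\Omega_n}\big]\le o_n(s'-s).
\]
\end{lemma}

\begin{proof}
Put $\epsilon=\eta_n^{1/4}$, and let $\Omega_n$ be the part of $\Omega'$ on which $U$ has no jump of norm above $\epsilon$ in $[t-\eta_n,t+\eta_n]$. Then $\PP[\Omega'\setminus\Omega_n]\le C\eta_n\epsilon^{-2}\to0$. On $\Omega_n$ the difference in question is a sum of three terms: a drift with density at most $C/\epsilon$, the integral of $\sigma-\sigma_{t-\eta_n}$ against $W$, and the compensated sum of the jumps of norm at most $\epsilon$. Stopping the two martingales at $\tau$, we obtain the claim with
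\[
o_n=C\eta_n^{1/2}+C\,\E\Big[\sup_{|s-t|\le\eta_n}\Big(\|\sigma_s-\sigma_{t-\eta_n}\|^2+\int_{\|\xi\|\le\epsilon}\|\xi\|^2\nu_s(d\xi)\Big)1_{\{s<\tau\}}\Big].
\]
An It\^o semimartingale has no fixed jump times, so $\sigma$ is almost surely continuous at $t$. Thus $o_n\to0$ by $(H)$ and bounded convergence.
\end{proof}

Let $h=h_n\asymp n^{\alpha-1}$ be a bandwidth, so that $\sqrt{nh}\asymp\varepsilon_n^{-1}$ and $m=o(nh)$. On the $j$th block put
\[
\zeta_s=\widetilde X^n_s-X_{s_j}=\sqrt{X_{s_j}}\,\omega_j\sqrt{X_{s_j}},\qquad \omega_j=\frac1m\sum_{i\in I_j}\big(n\Delta^n_iZ\Delta^n_iZ^\top-\id\big).
\]
Since $\sqrt{m/n}=o(\varepsilon_n)$, Theorem~\ref{th:coeff} and~\eqref{eq:incr} give
\begin{equation}\label{eq:signalnoise}
\sup_{s\le T}\E'\big[\|\overline X^n_s-X_s-\zeta_s\|+\|Y^n_s-Y_s\|\big]=o(\varepsilon_n).
\end{equation}
For $x$ in $\mathcal I_n=[-t/h,(T-t)/h]$ define
\[
\mathcal U^n(x)=(\mathcal Y^n(x),\mathcal X^n(x))=\frac{U_{t+hx}-U_t}{\sqrt h},\qquad \mathcal Z^n(x)=\sqrt{nh}\int_0^x\zeta_{t+hy}\,dy.
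\]

\begin{lemma}\label{lem:local}
For $x,x'\in\mathcal I_n$,
\begin{equation}\label{eq:localmoment}
\E'\big[\|\mathcal U^n(x')-\mathcal U^n(x)\|^2+\|\mathcal Z^n(x')-\mathcal Z^n(x)\|^2\big]\le C|x'-x|.
\end{equation}
The finite-dimensional marginals of $(\mathcal U^n,\mathcal Z^n)$ converge stably to those of $(\mathcal U,\mathcal Z)$. Given $\cF$, the processes $\mathcal U=(\mathcal Y,\mathcal X)$ and $\mathcal Z$ are independent two-sided Brownian motions with covariances $\Sigma_t$ and $V_t$.
\end{lemma}

\begin{proof}
For $\mathcal U^n$ the bound is~\eqref{eq:incr}. Let $\lambda_j\le2m/n$ be the length of the part of the $j$th block between $t+hx$ and $t+hx'$. The variables $\zeta_{s_j}1_{\{s_j<\tau\}}$ are martingale differences with second moments at most $C/m$. So the contribution of $\mathcal Z^n$ to~\eqref{eq:localmoment} is at most $C\frac n{hm}\sum_j\lambda_j^2\le C|x'-x|$.

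Fix $x_0>0$ and let $\eta_n=(x_0+1)h$. For $|x|\le x_0$, Lemma~\ref{lem:freeze} gives
\[
\mathcal U^n(x)=\sigma_t\,h^{-1/2}(W_{t+hx}-W_t)+o_\PP(1).
\]
By the orthogonality just used and~\eqref{eq:incr}, we may replace $X_{s_j}$ by $X_{t-\eta_n}$ in $\mathcal Z^n(x)$, with a mean square error $O(\eta_n)$. The two incomplete blocks contribute a mean square $O(m/(nh))$. Hence, for $0\le x\le x_0$,
\[
\mathcal Z^n(x)=\sqrt{X_t}\Big(\frac1{\sqrt{nh}}\sum_{t<t_i\le t+hx}\big(n\Delta^n_iZ\Delta^n_iZ^\top-\id\big)\Big)\sqrt{X_t}+o_\PP(1),
\]
and likewise for negative $x$. The pairs $(\sqrt n\Delta^n_iW,\,n\Delta^n_iZ\Delta^n_iZ^\top-\id)$ are i.i.d.\ with a fixed law, and their two components are uncorrelated because odd Gaussian moments vanish. The classical central limit theorem gives joint convergence in law of the normalized sums to independent Brownian limits.

It remains to see that this convergence is stable, with a limit independent of $\cF$. The sums are functions of $W$, so it is enough to test against bounded $\sigma(W)$-measurable variables. Let $\mathcal G_\eta$ be generated by the increments of $W$ outside $(t-\eta,t+\eta)$. By continuity of $W$, these $\sigma$-fields increase to $\sigma(W)$ as $\eta\downarrow0$. Every test variable is therefore an $L^1$-limit of $\mathcal G_\eta$-measurable ones. For fixed $\eta$ and large $n$ the sums are independent of $\mathcal G_\eta$, which completes the proof.
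\end{proof}

\begin{proposition}\label{prop:kernel}
Suppose that $\sqrt n\,h\to\vartheta\in[0,\infty)$. Let $K_n$ and $K$ be random Lipschitz functions on $\mathcal I_n$ and on $\R$, with values in the operators on $S_d$. Assume that $K$ is even and that
\begin{enumerate}
\item[(a)] $\int_{\mathcal I_n}K_n(x)dx=\id$,
\item[(b)] $\Xi_n=\operatorname{ess\,sup}_{x\in\mathcal I_n}(1+x^2)(\|K_n(x)\|+\|K_n'(x)\|)$ is bounded in probability, and the corresponding quantity for $K$ is finite,
\item[(c)] $\int_{-x_0}^{x_0}(\|K_n-K\|^2+\|K_n'-K'\|^2)dx\to0$ in probability for every $x_0$.
\end{enumerate}
Let $\Gamma_n:\R^d\to S_d$ be random linear maps converging in probability to $\Gamma$. Then
\[
T_n=\Gamma_nY^n_t+\int_{\mathcal I_n}K_n(x)\big(\overline X^n_{t+hx}-\Gamma_nY^n_{t+hx}\big)dx
\]
satisfies
\[
\sqrt{nh}\,(T_n-X_t)\Rightarrow\mathcal{MN}\Big(0,\int_\R KV_tK^*dx+\vartheta^2\int_\R\overline KQ^\Gamma\overline K^*dx\Big),
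\]
where $\overline K(x)=\int_{|x|}^\infty K(y)dy$ and $Q^\Gamma=R_t+(\Lambda_t-\Gamma)X_t(\Lambda_t-\Gamma)^*$.
\end{proposition}

\begin{proof}
By (a),
\[
\sqrt{nh}\,(T_n-X_t)=\int_{\mathcal I_n}K_n\,(\mathcal Z^n)'dx+\sqrt n\,h\int_{\mathcal I_n}K_n\,(\mathcal X^n-\Gamma_n\mathcal Y^n)dx+\mathcal R_n,
\]
where $\|\mathcal R_n\|$ is at most $\Xi_n(1+\|\Gamma_n\|)$ times
\[
\sqrt{nh}\int_{\mathcal I_n}\Big(\|\overline X^n_s-X_s-\zeta_s\|+\|Y^n_s-Y_s\|+\|Y^n_t-Y_t\|\Big)\Big|_{s=t+hx}\frac{dx}{1+x^2}.
\]
Thus $\mathcal R_n=o_\PP(1)$ by~\eqref{eq:signalnoise}. We integrate the first term by parts. The endpoints of $\mathcal I_n$ are of order $1/h$, so the boundary terms are $O_\PP(h^{3/2})$ by (b) and~\eqref{eq:localmoment}. We are left with
\[
\int_{\mathcal I_n}\big(-K_n'\mathcal Z^n+\sqrt n\,h\,K_n(\mathcal X^n-\Gamma_n\mathcal Y^n)\big)dx.
\]
This is a pathwise integral, so no adaptedness of $K_n$ or $\Gamma_n$ is needed.

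We make three approximations, each based on~\eqref{eq:localmoment}. By (b), the region $|x|>x_0$ contributes $O_\PP(x_0^{-1/2})$, uniformly in $n$. On $[-x_0,x_0]$, by (c) and the Cauchy--Schwarz inequality, replacing $(K_n,\Gamma_n,\sqrt n\,h)$ by $(K,\Gamma,\vartheta)$ costs $o_\PP(1)$. Finally, replacing $\mathcal U^n$ and $\mathcal Z^n$ by their step approximations on a grid of mesh $\eta$ costs $O_\PP(\sqrt\eta)$, uniformly in $n$. What remains is a linear combination of finitely many values of $(\mathcal U^n,\mathcal Z^n)$ with fixed $\cF$-measurable coefficients, and Lemma~\ref{lem:local} applies to it. Letting $\eta\to0$ and $x_0\to\infty$, we obtain stable convergence to
\[
\int_\R\big(-K'\mathcal Z+\vartheta K(\mathcal X-\Gamma\mathcal Y)\big)dx=\int_\R K\,d\mathcal Z+\vartheta\int_\R\sgn(x)\overline K(x)\,d(\mathcal X-\Gamma\mathcal Y)(x).
\]
Given $\cF$, the process $\mathcal X-\Gamma\mathcal Y$ is a Brownian motion with covariance $Q^\Gamma$, independent of $\mathcal Z$. This gives the stated covariance.
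\end{proof}

\subsection{F\'ejer Weights -- Proof of Theorem~\ref{th:fejer}}

\begin{proof}
Take $h=T/N$ and $\Gamma_n=0$, so that $\vartheta^2=\kappa T^21_{\{\gamma=2\}}$ and $Q^\Gamma=Q_t$. By the closed form of the F\'ejer kernel, $\widehat X^{n,N}_t$ is the statistic $T_n$ of Proposition~\ref{prop:kernel} with
\[
K_n(x)=\frac{\sin^2(\pi x)}{N^2\sin^2(\pi x/N)}=K(x)\Big(\frac{\pi x/N}{\sin(\pi x/N)}\Big)^2,\qquad K(x)=\frac{\sin^2(\pi x)}{(\pi x)^2}.
\]
Condition (a) holds because $\mathcal I_n$ is a full period. For $x\in\mathcal I_n$ the point $x/N$ stays in a compact subset of $(-1,1)$, on which $y\mapsto\pi y/\sin(\pi y)$ is smooth. This gives (b) and (c).

The Fourier transform of $K$ is $(1-|\omega|/2\pi)_+$, and $\sgn\cdot\overline K$ has distributional derivative $\delta_0-K$. Plancherel's identity yields
\begin{equation}\label{eq:fejerconst}
\int K^2dx=\frac23,\qquad \int\overline K^2dx=\frac1{2\pi}\int\frac{\min(1,|\omega|/2\pi)^2}{\omega^2}\,d\omega=\frac1{\pi^2},
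\end{equation}
which proves the theorem.
\end{proof}

\subsection{Efficient Weights -- Proof of Theorem~\ref{th:efficient}}

\begin{proof}
We first show that $\widehat\Sigma\to\Sigma_t$ in probability. By~\eqref{eq:signalnoise} we have $\E'\|\overline U^n_s-U_s\|\le Cm^{-1/2}$, and here $m\sim\sqrt n/\ell$. Hence
\[
\max_{0\le j\le\ell}\varpi^{-1/2}\|\overline U^n_{t+j\varpi}-U_{t+j\varpi}\|=O_\PP(\ell^{3/2}n^{-1/8})=o_\PP(1).
\]
Let $\Delta_j$ denote the increment over $[t+(j-1)\varpi,t+j\varpi]$. Together with Lemma~\ref{lem:freeze} for $\eta_n=\ell\varpi$, the last bound gives
\[
\frac1{\ell\varpi}\sum_{j=1}^\ell\|\Delta_j\overline U^n-\sigma_{t-\eta_n}\Delta_jW\|^2=o_\PP(1).
\]
By the law of large numbers, $(\ell\varpi)^{-1}\sum_j(\Delta_jW)^{\otimes2}\to\id$. So the sum defining $\widehat\Sigma$ converges to $\Sigma_t$, which is positive definite because $X_t$ and $R_t$ are. The consistency of $(\widehat\Lambda,\widehat R,\widehat V)$ follows.

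For positive definite operators $V$, $R$ on $S_d$ put
\begin{equation}\label{eq:G}
D=(V^{-1/2}RV^{-1/2})^{1/2},\qquad G=V^{1/2}DV^{-1/2},\qquad K_{V,R}(x)=\tfrac12Ge^{-|x|G}.
\end{equation}
The kernel $K_{V,R}$ and its derivative decay exponentially, locally uniformly in $(V,R)$. Since $G^2=RV^{-1}$, its Fourier transform is $G^2(G^2+\omega^2)^{-1}=R(R+\omega^2V)^{-1}$.

Take $h=n^{-1/2}$ and $\Gamma_n=\widehat\Lambda$. By Poisson summation, \eqref{eq:efficient} is the statistic $T_n$ of Proposition~\ref{prop:kernel} with
\[
K_n(x)=\sum_{j\in\mathbb Z}K_{\widehat V,\widehat R}(x+jT/h).
\]
Condition (a) holds since $\int_\R K_{\widehat V,\widehat R}=\id$. For $x\in\mathcal I_n$ and $j\ne0$ we have $|x+jT/h|\ge|j|\min(t,T-t)/h$, so these terms and their derivatives have a sum that is exponentially small in $1/h$. By consistency, (b) and (c) hold with $K=K_{V_t,R_t}$.

Here $\vartheta=1$, $Q^\Gamma=R_t$ and $\overline K(x)=\frac12e^{-|x|G}$. As $R_t=V_t^{1/2}D^2V_t^{1/2}$,
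\[
KV_tK^*=\overline KR_t\overline K^*=\tfrac14V_t^{1/2}D^2e^{-2|x|D}V_t^{1/2}.
\]
Each of the two integrals in the limiting covariance therefore equals $\frac14V_t^{1/2}DV_t^{1/2}=\frac14P_t$.
\end{proof}

\section{The Efficiency Bound -- Proof of Theorem~\ref{th:lower}}\label{sec:LB}

We perturb the hidden path in a way that moves $X_t$ by about $n^{-1/4}\theta$ and leaves all observations unchanged. Every estimator of $X_t$ then yields an estimator of $\theta$ with asymptotically constant risk, and the local asymptotic minimax theorem applies to it. Perturbations of hidden variables have been used for other lower bounds, for instance by Bobrovsky and Zakai~\cite{BZ} and by Cl\'ement, Delattre and Gloter~\cite{CDG}.

For $u=(y,x)\in\mathcal O$ let $V(u)A=2xAx$, and define $D$, $G$ and $P=V^{1/2}DV^{1/2}$ from $V(u)$ and $R(u)$ as in~\eqref{eq:G}. In this section $L>0$ denotes a window length. We put $\Phi(s)=(1-|s|/L)e^{-|s|G}$ for $|s|\le L$, and
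\[
\mathcal J_L(u)=\int_{-L}^L\big(\Phi^*V^{-1}\Phi+\Phi'^*R^{-1}\Phi'\big)ds.
\]
This operator is positive definite. Since $G^*R^{-1}G=V^{-1}$, dominated convergence gives
\begin{equation}\label{eq:info}
\lim_{L\to\infty}\mathcal J_L(u)=2V^{-1/2}\int_\R e^{-2|s|D}ds\;V^{-1/2}=2P^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
The last assertion follows from Theorem~\ref{th:efficient}. For the inequality, fix $L$, let $J=\lfloor L\sqrt n\rfloor$ and consider the chain
\[
\sU_i=(\sY_i,\sX_i)=U_{(\lfloor nt\rfloor-J+i)/n},\qquad 0\le i\le3J.
\]
By~\eqref{eq:incr} we have $\sX_J-X_t=O_\PP(n^{-1/2})$. As $\cL$ is bounded and uniformly continuous, we may replace $X_t$ by $\sX_J$. Put $\mathcal D=(\sY_1,\dots,\sY_{3J},\sX_{3J})$ and
\[
\mathsf r_n(u)=\inf_\psi\E\big[\cL\big(n^{1/4}(\psi(\mathcal D)-\sX_J)\big)\,\big|\,\sU_0=u\big].
\]
The infimum is over measurable $\psi$. It is unchanged if $\psi$ is restricted to a countable uniformly dense set of compactly supported continuous functions, so $\mathsf r_n$ is measurable.

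By pathwise uniqueness $U$ is a Markov process. Given $(\sU_0,\sU_{3J})$, the chain is therefore independent of the observations outside its time window and of the randomization. It follows that $T_n$ and $\sX_J$ are conditionally independent given $(\sU_0,\mathcal D)$, and hence
\[
\E\big[\cL\big(n^{1/4}(T_n-\sX_J)\big)\big]\ge\E[\mathsf r_n(\sU_0)].
\]
We have $\sU_0\to U_t$ almost surely. By Lemma~\ref{lem:bayes} below and Fatou's lemma, the lower limit of the right side is at least $\E[\int\cL\,d\cN(0,\mathcal J_L(U_t)^{-1})]$. Now let $L\to\infty$ and use~\eqref{eq:info} and bounded convergence.
\end{proof}

\begin{lemma}\label{lem:bayes}
If $u_n\to u\in\mathcal O$, then $\liminf_n\mathsf r_n(u_n)\ge\int\cL\,d\cN(0,\mathcal J_L(u)^{-1})$.
\end{lemma}

\begin{proof}
We write $\varphi_S$ for the density of $\cN(0,S)$. The chain starts at $u_n$, and constants may depend on $u$, $L$ and the parameter $\theta$ introduced below. Since $\cL$ is bounded, we may change the law of the chain by $o(1)$ in total variation.

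\emph{Step 1: reduction to a Gaussian chain.} Take a closed ball $\mathcal B\subset\mathcal O$ centered at $u$. We compose $b$, $\Lambda$, $R$, $\sigma$, $\Sigma$ and the map $\sx:(y,x)\mapsto x$ with the nearest-point projection onto $\mathcal B$, and keep their names. They become bounded and Lipschitz on $\HH$, and $\sx$, $R$, $\Sigma$ become uniformly positive definite. With probability tending to $1$, there is no Poisson point and no exit from $\mathcal B$ during a time $3J/n$. We may thus assume that the chain samples the continuous diffusion with the modified coefficients.

For a uniformly elliptic diffusion with bounded drift and bounded Lipschitz diffusion coefficient, the parametrix expansion shows that the transition density satisfies
\[
|p_\Delta(z,z')-\varphi_{\Delta\Sigma(z')}(z'-z)|\le C\sqrt\Delta\,\varphi_{c\Delta\id}(z'-z),\qquad 0<\Delta\le1,
\]
for some $c>0$; see~\cite[Proposition 1]{KKM} and the bounds on the terms of the series in its proof. Since $\Sigma$ is Lipschitz, the same estimate holds, with larger $c$ and $C$, for $\widetilde p_\Delta(z,z')=\varphi_{\Delta\Sigma(z)}(z'-z)$ in place of $\varphi_{\Delta\Sigma(z')}(z'-z)$. For $\eta\in(0,1)$ we have
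\[
(\sqrt p-\sqrt{\widetilde p})^2\le\min\big(|p-\widetilde p|,|p-\widetilde p|^2/\widetilde p\big)\le|p-\widetilde p|^{1+\eta}\,\widetilde p^{\,-\eta}.
\]
If $\eta$ is small, then $\int\varphi_{c\Delta\id}^{1+\eta}\varphi_{\Delta\Sigma(z)}^{-\eta}$ is bounded uniformly in $z$ and $\Delta$. Consequently
\[
\int\sqrt{p_{1/n}(z,z')\widetilde p_{1/n}(z,z')}\,dz'\ge1-Cn^{-(1+\eta)/2}\qquad\text{for all }z.
\]
Integrating out the variables one at a time, starting with the last, we find that the Hellinger affinity of the two chains is at least $(1-Cn^{-(1+\eta)/2})^{3J}\to1$. Their total variation distance therefore tends to $0$.

From now on we may assume that
\[
\Delta\sY_i=n^{-1/2}\sx(\sU_{i-1})^{1/2}z_i,\qquad \Delta\sX_i=\Lambda(\sU_{i-1})\Delta\sY_i+n^{-1/2}R(\sU_{i-1})^{1/2}\xi_i,
\]
where $\Delta\sU_i=\sU_i-\sU_{i-1}$ and the $(z_i,\xi_i)$ are independent standard Gaussian vectors in $\HH$.

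\emph{Step 2: the perturbation.} We describe the path by the coordinates
\[
\omega=\Big((\Delta\sY_i)_{1\le i\le3J},\ (\xi_i)_{1\le i\le2J},\ \big(\sX_i-\tfrac{3J-i}J\sX_{2J}\big)_{2J<i\le3J}\Big).
\]
They determine it bijectively, and $\mathcal D$ does not involve the coordinates $\xi_i$. By successive conditioning, $\omega$ has the density
\[
f(\omega)=\prod_{i\le2J}\varphi_{\id}(\xi_i)\ \prod_{i\le2J}\varphi_{\sx(\sU_{i-1})/n}(\Delta\sY_i)\ \prod_{i>2J}\varphi_{\Sigma(\sU_{i-1})/n}(\Delta\sU_i).
\]
For $\theta\in S_d$ put $\phi(s)=\Phi(s)\theta$ and $\phi_i=\phi(L(i-J)/J)$, so that $\phi_0=\phi_{2J}=0$ and $\phi_J=\theta$. Let $\omega+d(\theta)$ be obtained from $\omega$ by adding
\[
d_i=n^{1/4}R(u_n)^{-1/2}(\phi_i-\phi_{i-1})
\]
to $\xi_i$ for $1\le i\le2J$. The shift is linear in $\theta$, it satisfies $\|d_i\|\le Cn^{-1/4}$, and it leaves $\mathcal D$ unchanged. Let $\sU'=(\sY,\sX')$ be the path with coordinates $\omega+d(\theta)$, and let $\chi_i=\sX'_i-\sX_i$.

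Up to step $2J$, the path $\sU$ is a martingale, and $\sU'$ is a martingale plus a drift of total size at most $Cn^{-1/4}$. The martingale increments have second moments at most $C/n$. By Doob's inequality,
\begin{equation}\label{eq:close}
\E\Big[\max_{i\le2J}\big(\|\sU_i-u_n\|^2+\|\sU'_i-u_n\|^2\big)\Big]\le Cn^{-1/2}.
\end{equation}
The sequence $\chi_i-n^{-1/4}\phi_i$ starts at $0$ and has the increments
\begin{align*}
&\big(\Lambda(\sU'_{i-1})-\Lambda(\sU_{i-1})\big)\Delta\sY_i+n^{-1/2}\big(R(\sU'_{i-1})^{1/2}-R(\sU_{i-1})^{1/2}\big)\xi_i\\
&\qquad+n^{-1/2}\big(R(\sU'_{i-1})^{1/2}-R(u_n)^{1/2}\big)d_i.
\end{align*}
By~\eqref{eq:close}, the first line is a martingale difference with second moment at most $Cn^{-3/2}$, and the second line has $L^2$-norm at most $C/n$. Summing $2J$ terms, we get
\begin{equation}\label{eq:shift}
\max_{i\le2J}\|\chi_i-n^{-1/4}\phi_i\|=O_\PP(n^{-1/2}).
\end{equation}

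\emph{Step 3: local asymptotic normality.} We expand $\log f(\omega+d(\theta))-\log f(\omega)$, treating the three products in turn. The first contributes $-\sum_i\langle d_i,\xi_i\rangle-\frac12\sum_i\|d_i\|^2$, and
\[
\sum_i\|d_i\|^2\to\int_{-L}^L\langle\phi',R(u)^{-1}\phi'\rangle\,ds.
\]

For the second product put
\begin{align*}
A_i&=\sx(\sU_{i-1})^{-1/2}\big(\sx(\sU'_{i-1})-\sx(\sU_{i-1})\big)\sx(\sU_{i-1})^{-1/2},\\
\overline A_i&=n^{-1/4}\sx(u)^{-1/2}\phi_{i-1}\sx(u)^{-1/2}.
\end{align*}
By~\eqref{eq:close} both paths stay in $\mathcal B$ up to step $2J$ with probability tending to $1$. So \eqref{eq:close} and~\eqref{eq:shift} give $\max_i\|A_i-\overline A_i\|=o_\PP(n^{-1/4})$. The $i$th factor contributes
\begin{align*}
&-\tfrac12\log\det(\id+A_i)-\tfrac12z_i^\top\big((\id+A_i)^{-1}-\id\big)z_i\\
&\qquad=\tfrac12\langle A_i,z_iz_i^\top-\id\rangle+\tfrac14\|A_i\|^2-\tfrac12z_i^\top A_i^2z_i+O\big(\|A_i\|^3(1+\|z_i\|^2)\big).
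\end{align*}
The remainders sum to $o_\PP(1)$. In the sum of the other terms we may replace $A_i$ by $\overline A_i$. For the quadratic terms this is immediate. For the linear term it follows from Lenglart's inequality, because $A_i$ is predictable and $\sum_i\|A_i-\overline A_i\|^2=o_\PP(1)$. By the law of large numbers, the second product thus contributes
\[
\tfrac12\sum_i\langle\overline A_i,z_iz_i^\top-\id\rangle-\tfrac14\sum_i\|\overline A_i\|^2+o_\PP(1).
\]
The variance of the first term here is $\frac12\sum_i\|\overline A_i\|^2$, which tends to $\int_{-L}^L\langle\phi,V(u)^{-1}\phi\rangle\,ds$.

In the third product we have $\chi_i=\frac{3J-i}J\chi_{2J}$. Each factor contributes a term $\log(\varphi_{S'}(\zeta+a)/\varphi_S(\zeta))$, where $\zeta=\sqrt n\Delta\sU_i$ has conditional law $\cN(0,S)$. The quantities
\[
S=\Sigma(\sU_{i-1}),\qquad S'=\Sigma(\sU'_{i-1}),\qquad a=(0,-\sqrt n\chi_{2J}/J)
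\]
are predictable, and $\|S'-S\|+\|a\|\le C\|\chi_{2J}\|$. The conditional mean of this term is minus a Gaussian Kullback--Leibler divergence. As $S$ and $S'$ lie in a compact set of positive definite operators, both the conditional mean and the conditional variance are bounded in modulus by $C\|\chi_{2J}\|^2$. By~\eqref{eq:shift} we have $J\|\chi_{2J}\|^2=o_\PP(1)$. So Lenglart's inequality shows that the third product contributes $o_\PP(1)$.

Define $\Delta_n$ by $\langle\theta,\Delta_n\rangle=\sum_i(\frac12\langle\overline A_i,z_iz_i^\top-\id\rangle-\langle d_i,\xi_i\rangle)$, which is linear in $\theta$. Lyapunov's theorem shows that $\Delta_n$ converges in law to $\cN(0,\mathcal J_L(u))$, and we have proved
\begin{equation}\label{eq:LAN}
\log\frac{f(\omega+d(\theta))}{f(\omega)}=\langle\theta,\Delta_n\rangle-\tfrac12\langle\theta,\mathcal J_L(u)\theta\rangle+o_\PP(1).
\end{equation}

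\emph{Step 4: conclusion.} Let $\E_\theta$ denote expectation under the density $f(\cdot+d(\theta))$. By~\eqref{eq:LAN} this family is locally asymptotically normal with information $\mathcal J_L(u)$. For such a family the H\'ajek--Le Cam theorem~\cite[Theorem 3.11.5]{VW} states that, for arbitrary statistics $S_n$ and every loss function,
\[
\sup_{\Theta\subset S_d\text{ finite}}\ \liminf_{n\to\infty}\ \max_{\theta\in\Theta}\ \E_\theta[\cL(S_n-\theta)]\ge\int\cL\,d\cN(0,\mathcal J_L(u)^{-1}).
\]
We apply it to $S_n=n^{1/4}(\psi_n(\mathcal D)-\sX_J)$, with arbitrary $\psi_n$. The density $f(\cdot+d(\theta))$ is that of $\omega+d(-\theta)$ under $f$. Since $\mathcal D$ is unchanged by the shift and $\phi_J=\theta$, the estimate~\eqref{eq:shift} for $-\theta$ gives
\[
S_n(\omega+d(-\theta))=S_n(\omega)+\theta+o_\PP(1).
\]
Hence $\E_\theta[\cL(S_n-\theta)]=\E_0[\cL(S_n)]+o(1)$ for each $\theta$, and the left side of the minimax inequality equals $\liminf_n\E_0[\cL(S_n)]$. Choosing $\psi_n$ within $1/n$ of the infimum defining $\mathsf r_n(u_n)$ completes the proof.
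\end{proof}

\end{document}
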